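\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mF}{\mathcal F}
\newcommand{\mH}{\mathcal H}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}
\newcommand{\mP}{\mathcal P}
\newcommand{\mS}{\mathcal S}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
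\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{List decoding of rank-metric codes beyond half the distance for every non-square shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code of rate $R$ consisting of $m\times n$ matrices, with $n\le m$, can uniquely correct at most $(1-R)n/2$ rank errors. In 2015, Xing and Yuan asked for explicit codes with a prescribed ratio $b=n/m$ that can be efficiently list decoded beyond this radius. Such codes were so far known for ratios up to $2/3$. Using skew polynomials with coefficients in a multiplicative flag, we solve the problem for every ratio $b<1$ and over every finite field. For each small $\varepsilon>0$, we construct linear codes of rate at least $b\varepsilon^3/16$ that are list decodable from $(\frac1{1+b}-\varepsilon)n$ worst-case rank errors, in deterministic polynomial time and with lists of constant size. The same algorithm decodes the associated subspace codes from insertions and deletions.
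\newline
\newline
\emph{Keywords}: Rank-metric codes, list decoding, skew polynomials, multiplicative flags, subspace codes.
\newline
2020 \emph{Mathematics Subject Classification}: 11T71, 16S36, 94B05, 94B35.
\end{abstract}

\section{Introduction}

Let $\F$ be a finite field and let $n\le m$ be positive integers. A \emph{rank-metric code} is an $\F$-subspace $\mC$ of $\F^{m\times n}$, where the distance between two matrices is the rank of their difference. Its \emph{rate} is $R=\dim_\F(\mC)/(mn)$ and its \emph{ratio} is $b=n/m$. By Delsarte's bound \cite{Del}, the minimum distance of $\mC$ is at most $(1-R)n+1$. Unique decoding from $\rho n$ errors therefore requires
\begin{equation}\label{eq:unique}
\rho\le\frac{1-R}{2},
\end{equation}
and the codes of Delsarte and Gabidulin \cite{Del,Gab} reach this bound for every ratio.

A \emph{list decoder} is only asked to return all the codewords at distance at most $\rho n$ from the received matrix. For random codes this list is short as long as $R<(1-\rho)(1-b\rho)$; see \cite{Ding,GR}. This improves on \eqref{eq:unique} for every ratio, but no efficient decoder is known for random codes. Gabidulin codes do not fill the gap, since some of them have exponentially long lists immediately after half the distance \cite{RW}. Those with random evaluation points have short lists when the ratio is small \cite{GXYZ}.

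The ratio plays the role that the alphabet size has in the Hamming metric: the closer it is to $1$, the harder list decoding becomes. Xing and Yuan \cite{XY} asked, for a given constant ratio, for explicit codes with an efficient list decoder going beyond \eqref{eq:unique}; cf.\ Problem~\ref{prob:XY}. The cases that we know to be settled are the following.
\begin{itemize}
\item Small ratios. Building on \cite{GX}, Guruswami, Wang and Xing \cite{GWX} reach the radius $1-R-\varepsilon$ with a ratio that tends to $0$ with $\varepsilon$.
\item Ratios up to $1/2$, which are treated by Xing and Yuan \cite{XY}.
\item Ratios up to $2/3$, which are treated by Liu, Xing and Yuan \cite{LXY}.
\end{itemize}
The case of ratios close to $1$ is singled out in \cite{LXY}; see also the discussion in \cite[Section~1.2]{GXYZ}. All of these results concern worst-case errors. For random errors there are other methods, for instance those of \cite{LO,FL}.

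\medskip

In this paper we solve the problem for every ratio $b<1$. More precisely, for every
\[
\rho<\frac1{1+b}=\frac{m}{m+n}
\]
we give explicit linear codes of positive rate, over any fixed finite field, that are list decodable from $\rho n$ errors in deterministic polynomial time and with lists of constant size; cf.\ Theorem~\ref{thm:allratios}. As $1/(1+b)$ is larger than $1/2$, this goes beyond \eqref{eq:unique}. If $b=a/c$ is rational, we approach the radius $(1-acR)/(1+b)$ at rate $R$; cf.\ Corollary~\ref{cor:tradeoff}. For the ratio $2/3$, at which the earlier constructions stop, this radius tends to $3/5$ as the rate decreases. The rates at which we beat \eqref{eq:unique} become small as $b$ approaches $1$, and the case of square matrices remains open.

We now describe the proof. Our starting point is the device with which Neri and Stanojkovski \cite{NS} proved the Etzion-Silberstein conjecture for strictly monotone Ferrers diagrams. They take the coefficients of $\sigma$-polynomials in a flag that is stable under $\sigma$ and satisfies $\mF_i\cdot\mF_j\subseteq\mF_{i+j-1}$. The flag then dictates the shape of the resulting matrices, while the $\sigma$-degree still controls their kernels. We use this device to produce rectangles with any rational ratio $a/c$: a $\sigma$-polynomial with coefficients in $\mF_{c-a+1}$ maps $\mF_a$ to $\mF_c$. The precise relation between our flag and theirs is explained in Remark~\ref{rem:NS}.

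For $a=1$ these are interleaved Gabidulin codes, and interpolation gives a linear equation satisfied by all nearby codewords, as in \cite{GX}. For $a>1$ there need not be such an equation. We interpolate instead in all degrees, and compare the areas of two Ferrers diagrams, one attached to the received word and one to the error. This shows that, in some degree, the interpolation equations lose more than half of their rank when the codeword is substituted; cf.\ Proposition~\ref{prop:interpolation}. The rank condition is not linear. We solve it one coefficient at a time, with a search tree in the manner of Roth and Ruckenstein \cite{RR}, and we prove that the tree has bounded width; cf.\ Proposition~\ref{prop:search}. For this we restrict the coefficients with an evasive set and a simple subspace design, following the pruning strategy of \cite{GX,GWX}.

\bigskip
\noindent
\textbf{Organization of the paper.} Section~\ref{sec:notation} contains the statement of the problem and the facts on skew Laurent series that we need. In Section~\ref{sec:flags} we study the flag and define the codes. In Section~\ref{sec:decoding} we present the two steps of the decoder and prove the main theorems.

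\section{Notation and preliminaries}\label{sec:notation}

Throughout, $\F$ is a fixed finite field of order $q$. We let $\LL$ be its extension of degree $g$ and $\sigma$ the automorphism $x\mapsto x^q$ of $\LL$. We write $\LL[\sigma]$ for the ring of skew polynomials $\sum_i\lambda_i\sigma^i$, with multiplication determined by $\sigma\lambda=\sigma(\lambda)\sigma$ for $\lambda\in\LL$. We do \emph{not} impose the relation $\sigma^g=1$ in this ring. The degree of a matrix over $\LL[\sigma]$ is the largest degree of its entries, and the zero matrix has degree $-\infty$.

A matrix in $\LL[\sigma]^{c\times a}$ acts on column vectors as an $\F$-linear map $\LL^a\to\LL^c$, and products of matrices correspond to compositions. By the linear independence of characters, this action gives an isomorphism of left $\LL$-vector spaces
\begin{equation}\label{eq:artin}
\{f\in\LL[\sigma]^{c\times a}:\deg f<g\}\ \longrightarrow\ \Hom_\F(\LL^a,\LL^c).
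\end{equation}

We use two algorithmic facts. Since $q$ is fixed, the field $\LL$ can be constructed deterministically in time polynomial in $g$ \cite{Shoup}. Moreover, the roots in $\LL$ of a nonzero polynomial in $\LL[X]$ can be found deterministically in time polynomial in $g$ and in its degree \cite{Ber}.

\subsection{List-decodable rank-metric codes}

\begin{definition}
A code $\mC\subseteq\F^{m\times n}$ is \textbf{$(r,\Lambda)$-list decodable} if, for every $Y\in\F^{m\times n}$, at most $\Lambda$ codewords $X$ satisfy $\rk(Y-X)\le r$. A family of such codes is \textbf{efficiently} list decodable if a deterministic algorithm finds these codewords in time polynomial in $m$ and $n$. The family is \textbf{explicit} if a basis of each code can be computed deterministically in polynomial time.
\end{definition}

\begin{problem}[\cite{XY}]\label{prob:XY}
Given a constant ratio $b\in(0,1)$, construct explicit codes of ratio tending to $b$ and of rate $R>0$ that are efficiently list decodable from $\rho n$ errors, for a constant $\rho>(1-R)/2$.
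\end{problem}

It costs nothing to work in the more general channel of K\"otter and Kschischang \cite{KK}, in which one sends the graph of a codeword and receives a subspace.

\begin{definition}
Let $f:\LL^a\to\LL^c$ be $\F$-linear, with graph $\Gamma_f=\{(u,f(u)):u\in\LL^a\}$, and let $T$ be an $\F$-subspace of $\LL^a\oplus\LL^c$. The numbers of \textbf{deletions} and \textbf{insertions} are
\[
\mu(T,f)=\dim_\F\Gamma_f-\dim_\F(T\cap\Gamma_f)\quad\text{and}\quad\iota(T,f)=\dim_\F T-\dim_\F(T\cap\Gamma_f).
\]
\end{definition}

\begin{remark}\label{rem:graph}
If $T=\Gamma_Y$ is itself a graph, then $T\cap\Gamma_f$ is isomorphic to $\ker(Y-f)$. In this case $\mu(T,f)=\iota(T,f)=\rk(Y-f)$.
\end{remark}

\subsection{Skew Laurent series and initial spaces}

Let $\DD=\LL((\sigma))$ be the division ring of formal series $\sum_{i\ge i_0}\lambda_i\sigma^i$, where $i_0\in\mathbb Z$, and let $\mO=\LL[[\sigma]]$ be its subring of power series. Vectors over $\DD$ are rows, and scalars act on the left. Right multiplication by a matrix over $\DD$ is thus a $\DD$-linear map. Right multiplication by $\sigma^j$ shifts the exponents and leaves the coefficients unchanged.

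The elements of $\mO^h$ are called \textbf{integral}. We write $v(0)\in\LL^h$ for the constant term of an integral vector $v$. Taking constant terms is compatible with products of matrices over $\mO$.

\begin{definition}
An $\LL$-subspace $\mM$ of $\mO^h$ is \textbf{saturated} if $\sigma^{-1}v\in\mM$ for every $v\in\mM$ with $v(0)=0$. We put $\mM(0)=\{v(0):v\in\mM\}$ and write $\DD\mM$ for the $\DD$-span of $\mM$. The \textbf{initial space} of a $\DD$-subspace $\mN$ of $\DD^h$ is $\ini(\mN)=(\mN\cap\mO^h)(0)$.
\end{definition}

The next lemma is standard, and we include its proof for completeness.

\begin{lemma}\label{lem:initial}
Let $\mM\subseteq\mO^h$ be saturated, and let $v_1,\ldots,v_s\in\mM$ be such that their constant terms form a basis of $\mM(0)$. Then the following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item The vectors $v_1,\ldots,v_s$ form a $\DD$-basis of $\DD\mM$.
\item A combination $\sum_jP_jv_j$ with $P_j\in\DD$ is integral if and only if every $P_j$ is in $\mO$.
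\end{enumerate}
In particular, every $\DD$-subspace $\mN$ of $\DD^h$ satisfies $\dim_\LL\ini(\mN)=\dim_\DD\mN$.
\end{lemma}

\begin{proof}
Let $P_1,\ldots,P_s\in\DD$ be not all zero, and let $e$ be the least exponent occurring in them. The vector $\sigma^{-e}\sum_jP_jv_j$ is integral. Its constant term is a nontrivial combination of the $v_j(0)$, and so it is nonzero. This proves (2) and the independence of the $v_j$.

Every $v\in\mM$ can be written as $v=\sum_j\kappa_{j,0}v_j+\sigma v'$ with $\kappa_{j,0}\in\LL$, and $v'$ belongs to $\mM$ by saturation. Repeating this with $v'$, and so on, we obtain $v=\sum_j(\sum_{i\ge0}\sigma^i\kappa_{j,i})v_j$. This proves (1). For the last claim, note that $\mN\cap\mO^h$ is saturated and spans $\mN$.
\end{proof}

\section{Flags and rectangular skew polynomials}\label{sec:flags}

In this section we fix integers $1\le a\le c$. Let $y$ be an indeterminate, let $\sigma$ act on $\LL[y]$ through the coefficients, and put
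\[
\mF_i=\{u\in\LL[y]:\deg_yu<i\}.
\]
These spaces form a flag with $\dim_\LL\mF_i=i$, and for all $i,j\ge1$ they satisfy
\begin{equation}\label{eq:flag}
\sigma(\mF_i)=\mF_i\qquad\text{and}\qquad\mF_i\cdot\mF_j\subseteq\mF_{i+j-1}.
\end{equation}
By \eqref{eq:flag}, if $\lambda_0,\ldots,\lambda_{k-1}$ belong to $\mF_{c-a+1}$, then $u\mapsto\sum_i\lambda_i\sigma^i(u)$ is an $\F$-linear map from $\mF_a$ to $\mF_c$. Once $\F$-bases are chosen, it is a matrix of size $cg\times ag$.

We identify $\mF_i$ with $\LL^i$ through the basis $1,y,\ldots,y^{i-1}$. Multiplication by $\lambda\in\mF_{c-a+1}$ is then given by a Toeplitz matrix $M(\lambda)\in\LL^{c\times a}$, and the map above is the action of
\[
\sum_{i=0}^{k-1}M(\lambda_i)\sigma^i\in\LL[\sigma]^{c\times a}.
\]

The first result says that a generic multiple of $\mF_a$ is transversal to any given subspace of $\mF_c$.

\begin{lemma}\label{lem:transversal}
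Let $B\in\LL^{s\times c}$ have rank $\beta$, and let $\lambda=z_0+z_1y+\ldots+z_{c-a}y^{c-a}$ have indeterminate coefficients. Then $BM(\lambda)$ has rank $\min\{a,\beta\}$ over $\LL(z_0,\ldots,z_{c-a})$.
\end{lemma}

\begin{proof}
The rank is at most $\min\{a,\beta\}$, so it suffices to attain this value with one specialization of $\lambda$ over the algebraic closure of $\LL$. We extend scalars to this closure, and let $V\subseteq\mF_c$ be the kernel of $B$. It has dimension $c-\beta$.

We choose distinct scalars $\xi_1,\ldots,\xi_{c-a}$ one after the other, and we set
\[
V_j=\{v\in V:v(\xi_1)=\ldots=v(\xi_j)=0\}.
\]
Whenever $V_{j-1}\ne0$, we take $\xi_j$ outside the roots of some nonzero element of $V_{j-1}$, so that $V_j\ne V_{j-1}$. We end up with $\dim V_{c-a}\le\max\{0,a-\beta\}$. For $\lambda=\prod_j(y-\xi_j)$, the kernel of $BM(\lambda)$ is isomorphic to $V\cap\lambda\mF_a=V_{c-a}$. Hence $BM(\lambda)$ has rank at least $\min\{a,\beta\}$.
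\end{proof}

\begin{remark}\label{rem:NS}
Let $p$ be the characteristic. The flag of \cite{NS} consists of the kernels of the powers of $\tau-\id$, where $\tau$ generates the Galois group of an extension of degree $p^j$. For $j=1$ the extension is generated by an element $\theta$ with $\tau(\theta)=\theta+1$, and the $i$-th kernel consists of the polynomials in $\theta$ of degree less than $i$. For $c\le p$, the spaces $\mF_0,\ldots,\mF_c$ and their products are therefore those of \cite{NS} over the base field $\LL$. Unlike in \cite{NS}, our skew polynomials are formed with an automorphism of this base field.

For $j>1$, the $p$-th kernel is a field that contains the second one. Taking it as $V$ shows that Lemma~\ref{lem:transversal} would fail for $a\ge p$ and $c=a+1$. This is why we let $y$ be transcendental.
\end{remark}

We now restrict the coefficients to a curve that is not contained in any hypersurface of small degree. This is the simplest kind of variety evasive set; see \cite{DKL} for the general notion. Let $Q$ be the smallest power of $q$ with $Q>a$, and define
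\[
\psi:\LL\longrightarrow\mF_{c-a+1},\qquad\psi(x)=\sum_{j=0}^{c-a}x^{Q^j}y^j.
\]
The map $\psi$ is $\F$-linear and injective. Until the end of the paper we write
\[
M_x=M(\psi(x))\qquad\text{and}\qquad\Theta=aQ^{c-a}.
\]

\begin{proposition}\label{prop:fewroots}
Let $A\in\LL^{s\times a}$ and $B\in\LL^{s\times c}$, and let $t$ be an integer with $0\le t<\min\{a,\rk B\}$. Then at most $\Theta$ elements $x\in\LL$ satisfy $\rk(A+BM_x)\le t$. For fixed $a$, $c$ and $s$, they can be found in time polynomial in $g$.
\end{proposition}

\begin{proof}
Let $\lambda$ be as in Lemma~\ref{lem:transversal}. By that lemma, some minor of order $t+1$ of $BM(\lambda)$ is nonzero. It is the homogeneous part of degree $t+1$ of the corresponding minor $\Phi$ of $A+BM(\lambda)$. Thus $\Phi$ is a nonzero polynomial in $z_0,\ldots,z_{c-a}$ of degree $t+1\le a<Q$. The substitution $z_j=X^{Q^j}$ sends distinct monomials of $\Phi$ to distinct powers of $X$. It therefore yields a nonzero polynomial of degree at most $\Theta$, which vanishes at every $x$ in the statement. To find these elements, we compute its roots in $\LL$ and test each of them.
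\end{proof}

The last ingredient is a subspace design, in the sense of \cite{GX}, which only needs to work against subspaces of dimension one.

\begin{lemma}\label{lem:design}
Let $\ell\ge2$ and $k\ge1$ be integers, put $e=\lceil g/\ell\rceil$, and assume $q^e\ge k$. One can construct in polynomial time $\F$-subspaces $\mH_0,\ldots,\mH_{k-1}$ of $\LL$, of dimension at least $g-e$, such that every nonzero element of $\LL$ lies in at most $\ell-1$ of them.
\end{lemma}

\begin{proof}
Since $e\ell\ge g$, there is an injective $\F$-linear map $x\mapsto p_x$ from $\LL$ to the space of polynomials of degree less than $\ell$ over $\F_{q^e}$. Choose distinct $\alpha_0,\ldots,\alpha_{k-1}\in\F_{q^e}$ and put $\mH_i=\{x\in\LL:p_x(\alpha_i)=0\}$. Each $\mH_i$ has codimension at most $e$, and a nonzero $p_x$ has at most $\ell-1$ roots.
\end{proof}

\begin{definition}\label{def:code}
Let $\ell\ge2$ and $1\le k\le g$ be such that $q^{\lceil g/\ell\rceil}\ge k$, and let the spaces $\mH_i$ be as in Lemma~\ref{lem:design}. We define
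\[
\mC(a,c,\ell;g,k)=\left\{\sum_{i=0}^{k-1}M_{x_i}\sigma^i\ :\ x_i\in\mH_i\right\}\subseteq\LL[\sigma]^{c\times a}.
\]
\end{definition}

This set is an $\F$-vector space. By \eqref{eq:artin}, it embeds into $\F^{cg\times ag}$ as an explicit rank-metric code of ratio $a/c$, and
\begin{equation}\label{eq:dimension}
\dim_\F\mC(a,c,\ell;g,k)\ge k\,(g-\lceil g/\ell\rceil).
\end{equation}

\begin{example}\label{ex:34}
Let $q=2$, $a=3$ and $c=4$. Then $Q=4$, $\psi(x)=x+x^4y$ and $\Theta=12$. The codewords are the $\F_2$-linear maps from $\LL^3$ to $\LL^4$ of the form
\[
\begin{pmatrix}u_0\\u_1\\u_2\end{pmatrix}\longmapsto\sum_{i=0}^{k-1}
\begin{pmatrix}x_i&0&0\\x_i^4&x_i&0\\0&x_i^4&x_i\\0&0&x_i^4\end{pmatrix}
\begin{pmatrix}u_0^{2^i}\\u_1^{2^i}\\u_2^{2^i}\end{pmatrix},\qquad x_i\in\mH_i.
\]
\end{example}

\section{List decoding}\label{sec:decoding}

This section contains the proofs of our main results, Theorems~\ref{thm:main} and~\ref{thm:allratios}. We keep the notation of Section~\ref{sec:flags}, regard $a$, $c$ and $\ell$ as constants, and write $\mC=\mC(a,c,\ell;g,k)$. The elements of $\DD^{a+c}$ are written as pairs $(A,B)$, with $A\in\DD^a$ and $B\in\DD^c$. For a $\DD$-subspace $\mN$ of $\DD^{a+c}$ and $f\in\LL[\sigma]^{c\times a}$, we consider the $\DD$-subspace
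\[
\mN(f)=\{A+Bf:(A,B)\in\mN\}\subseteq\DD^a.
\]
The decoder first computes a few spaces $\mN$ such that, for each nearby codeword $f$, one of the $\mN(f)$ is small. It then finds all the codewords with this property.

\subsection{Interpolation in all degrees}

Let $T$ be an $\F$-subspace of $\LL^a\oplus\LL^c$. For $\delta\in\{-1,0,\ldots,g-k\}$, let $\mM_\delta$ be the set of pairs of rows $(A,B)\in\LL[\sigma]^a\times\LL[\sigma]^c$ such that
\[
\deg A\le\delta+k-1,\qquad\deg B\le\delta,\qquad A(u)+B(v)=0\ \text{ for all }(u,v)\in T.
\]
Each element of an $\F$-basis of $T$ imposes one $\LL$-linear equation on the coefficients of $A$ and $B$. Hence $\mM_\delta$ is an $\LL$-vector space that can be computed in polynomial time. We put $\mN_\delta=\DD\mM_\delta$.

\begin{proposition}\label{prop:interpolation}
Let $f\in\LL[\sigma]^{c\times a}$ have degree less than $k$, and assume that
\begin{equation}\label{eq:radius}
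c\,\mu(T,f)+a\,\iota(T,f)<ac\,(g-k+1).
\end{equation}
Then there exists $\delta\in\{0,\ldots,g-k\}$ such that
\[
\dim_\DD\mN_\delta(f)<\frac{a}{a+c}\,\dim_\DD\mN_\delta.
\]
\end{proposition}

\begin{proof}
Write $\mu=\mu(T,f)$ and $\iota=\iota(T,f)$, and let $U=\{u\in\LL^a:(u,f(u))\in T\}$. Then $\dim_\F U=ag-\mu$ and $\dim_\F T=ag-\mu+\iota$. For $\delta\in\{-1,\ldots,g-k\}$, define
\[
\mP_\delta=\{A\in\LL[\sigma]^a:\deg A\le\delta+k-1\text{ and }A(u)=0\text{ for all }u\in U\}.
\]
If $(A,B)\in\mM_\delta$, then $A+Bf\in\mP_\delta$. It follows that $\mN_\delta(f)\subseteq\DD\mP_\delta$.

Let $\delta\ge0$. Since $\sigma$ is bijective on $\LL$, the elements of $\mM_\delta$ with zero constant term are exactly those of $\sigma\mM_{\delta-1}$. In particular, $\mM_\delta$ is saturated. The same holds for $\mP_\delta$. Left multiplication by $\sigma$ is semilinear and injective, so it preserves dimensions over $\LL$. Lemma~\ref{lem:initial} now gives
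\begin{align*}
s_\delta&:=\dim_\DD\mN_\delta=\dim_\LL\mM_\delta-\dim_\LL\mM_{\delta-1},\\
t_\delta&:=\dim_\DD\DD\mP_\delta=\dim_\LL\mP_\delta-\dim_\LL\mP_{\delta-1}.
\end{align*}

We estimate the sums of these numbers. Counting unknowns and equations, we find
\[
\dim_\LL\mM_{g-k}\ge ag+c(g-k+1)-\dim_\F T=c(g-k+1)+\mu-\iota.
\]
By \eqref{eq:artin}, the space $\mP_{g-k}$ is isomorphic to $\Hom_\F(\LL^a/U,\LL)$, and so it has dimension $\mu$ over $\LL$. Finally, put $w=\dim_\LL\mM_{-1}$. Every element of $\mM_{-1}$ has the form $(A,0)$ with $A\in\mP_{-1}$, whence $\dim_\LL\mP_{-1}\ge w$. We obtain
\[
\sum_{\delta=0}^{g-k}s_\delta\ge c(g-k+1)+\mu-\iota-w\qquad\text{and}\qquad\sum_{\delta=0}^{g-k}t_\delta\le\mu-w.
\]
Together with \eqref{eq:radius}, these inequalities yield
\[
\sum_{\delta=0}^{g-k}\big(a\,s_\delta-(a+c)\,t_\delta\big)\ge ac(g-k+1)-c\mu-a\iota+cw>0.
\]
One of the summands is therefore positive. As $\dim_\DD\mN_\delta(f)\le t_\delta$, the claim follows.
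\end{proof}

\begin{remark}
The sequences $(s_\delta)$ and $(t_\delta)$ are nondecreasing, so they are the column heights of two Ferrers diagrams. When $T=\Gamma_Y$, the first diagram has $c(g-k+1)$ dots and the second has at most $\rk(Y-f)$. The proof picks a column in which the first diagram is more than $(a+c)/a$ times as tall as the second.
\end{remark}

\subsection{Solving the rank condition}

In this subsection we fix a $\DD$-subspace $\mN$ of $\DD^{a+c}$, of dimension $s$, and an integer $t$ with
\begin{equation}\label{eq:st}
0\le t<a\qquad\text{and}\qquad 2t<s.
\end{equation}
Our aim is to find all $f\in\mC$ with $\dim_\DD\mN(f)\le t$.

A \textbf{prefix} of length $i\in\{0,\ldots,k\}$ is a tuple $\pi=(x_0,\ldots,x_{i-1})\in\mH_0\times\cdots\times\mH_{i-1}$. We associate to it
\[
f_\pi=\sum_{j=0}^{i-1}M_{x_j}\sigma^j,\qquad\mN_\pi=\big\{\big((A+Bf_\pi)\sigma^{-i},\,B\big):(A,B)\in\mN\big\},\qquad\mS_\pi=\ini(\mN_\pi).
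\]
The space $\mN_\pi$ is the image of $\mN$ under a $\DD$-linear bijection. By Lemma~\ref{lem:initial}, the space $\mS_\pi\subseteq\LL^a\oplus\LL^c$ thus has dimension $s$. Let $\pr$ be the projection onto $\LL^c$ and put $\mB_\pi=\pr(\mS_\pi)$. For $x\in\LL$ we define the $\LL$-linear map
\[
\phi_{\pi,x}:\mS_\pi\longrightarrow\LL^a,\qquad(\alpha,\beta)\longmapsto\alpha+\beta M_x.
\]

\begin{definition}
Let $\pi$ be a prefix of length $i<k$ and let $x\in\mH_i$. The prefix $(\pi,x)$ is a \textbf{child} of $\pi$ if $\phi_{\pi,x}$ has rank at most $t$. The \textbf{search tree} consists of the empty prefix and all of its descendants.
\end{definition}

We first check that the search tree contains every solution.

\begin{lemma}\label{lem:complete}
Let $f=\sum_{j<k}M_{x_j}\sigma^j\in\mC$ satisfy $\dim_\DD\mN(f)\le t$. Then $(x_0,\ldots,x_{k-1})$ belongs to the search tree.
\end{lemma}

\begin{proof}
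Let $i<k$ and $\pi=(x_0,\ldots,x_{i-1})$. We show that $(\pi,x_i)$ is a child of $\pi$. Write $f=f_\pi+f'\sigma^i$, where $f'\in\LL[\sigma]^{c\times a}$ has constant term $M_{x_i}$. Every $(\alpha,\beta)\in\mS_\pi$ is the constant term of an integral vector $(A',B)$, with $A'=(A+Bf_\pi)\sigma^{-i}$ and $(A,B)\in\mN$. The vector
\[
A'+Bf'=(A+Bf)\sigma^{-i}
\]
is then integral, with constant term $\alpha+\beta M_{x_i}$. Hence the image of $\phi_{\pi,x_i}$ is contained in $\ini(\mN(f)\sigma^{-i})$, which has dimension at most $t$ by Lemma~\ref{lem:initial}.
\end{proof}

The next lemma is what keeps the tree narrow. The spaces $\mB_\pi$ can only decrease along a path and, while they stay the same, only a few fixed differences between siblings can occur.

\begin{lemma}\label{lem:children}
Let $\pi'=(\pi,x)$ be a child of $\pi$. Then the following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item One has $\dim_\LL\mB_\pi>t$, and $\pi$ has at most $\Theta$ children.
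\item One has $\mB_{\pi'}\subseteq\pr(\ker\phi_{\pi,x})\subseteq\mB_\pi$.
\item If $\mB_{\pi'}=\mB_\pi$ and $(\pi,x+z)$ is also a child of $\pi$, then $\dim_\LL(\mB_\pi M_z)\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements of $\ker\phi_{\pi,x}$ have the form $(-\beta M_x,\beta)$, so $\pr$ is injective on this kernel. With \eqref{eq:st}, this gives $\dim_\LL\mB_\pi\ge s-t>t$. Let $(A\mid B)$ be a matrix over $\LL$ whose rows form a basis of $\mS_\pi$. Then $\rk B=\dim_\LL\mB_\pi$, and for every $x'\in\LL$ the rank of $\phi_{\pi,x'}$ is that of $A+BM_{x'}$. The bound on the number of children follows from Proposition~\ref{prop:fewroots}.

(2) Let $i$ be the length of $\pi$ and let $\beta\in\mB_{\pi'}$. There exists $(A,B)\in\mN$ such that $B$ and $A''=(A+Bf_{\pi'})\sigma^{-i-1}$ are integral and $B(0)=\beta$. Since $f_{\pi'}=f_\pi+M_x\sigma^i$, we have
\[
(A+Bf_\pi)\sigma^{-i}=A''\sigma-BM_x.
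\]
This vector is integral, with constant term $-\beta M_x$. Thus $(-\beta M_x,\beta)$ belongs to $\mS_\pi$, and hence to $\ker\phi_{\pi,x}$. The second inclusion is clear.

(3) By (2), for every $\beta\in\mB_\pi$ the vector $(-\beta M_x,\beta)$ lies in $\mS_\pi$. As $\psi$ is additive, its image under $\phi_{\pi,x+z}$ is $\beta M_z$. So $\mB_\pi M_z$ is contained in the image of a map of rank at most $t$.
\end{proof}

\begin{proposition}\label{prop:search}
The search tree has at most $\Theta^{c\ell\Theta}$ leaves. Assume, moreover, that $\mN$ is given by a basis of vectors over $\LL[\sigma]$ of degree less than $g$, with linearly independent constant terms. Then the tree can be computed in time polynomial in $g$.
\end{proposition}

\begin{proof}
For an $\LL$-subspace $\mB\subseteq\LL^c$ of dimension larger than $t$, define
\[
I(\mB)=\{i\in\{0,\ldots,k-1\}:\dim_\LL(\mB M_z)\le t\text{ for some nonzero }z\in\mH_i\}.
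\]
By Proposition~\ref{prop:fewroots} with $A=0$, at most $\Theta$ elements $z\in\LL$ satisfy $\dim_\LL(\mB M_z)\le t$. Lemma~\ref{lem:design} then gives $|I(\mB)|\le(\ell-1)\Theta$.

Let $\pi_0,\ldots,\pi_h$ be a path from the root to a leaf, so that $\pi_i$ has length $i$. By Lemma~\ref{lem:children}(1)--(2), we have $\mB_{\pi_0}\supseteq\cdots\supseteq\mB_{\pi_h}$, and $\dim_\LL\mB_{\pi_i}>t$ for $i<h$. The spaces $\mB_{\pi_i}$ with $i<h$ therefore take at most $c$ distinct values, and at most $c$ of the inclusions are strict. Suppose that $\pi_i$ has at least two children and that $\mB_{\pi_{i+1}}=\mB_{\pi_i}$. The last entries of $\pi_{i+1}$ and of another child differ by a nonzero element of $\mH_i$, so Lemma~\ref{lem:children}(3) shows that $i\in I(\mB_{\pi_i})$. The number of nodes on the path with at least two children is thus at most
\[
c+c(\ell-1)\Theta\le c\ell\Theta.
\]
Since no node has more than $\Theta$ children, there are at most $\Theta^{c\ell\Theta}$ leaves. In particular, the tree has at most $(k+1)\Theta^{c\ell\Theta}$ nodes.

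It remains to compute the children of a node $\pi$ of length $i<k$. Let $v_1,\ldots,v_s$ be the given basis of $\mN$, and let $(A,B)=\sum_jP_jv_j$. If the corresponding element of $\mN_\pi$ is integral, then so is $(A,B)$. By Lemma~\ref{lem:initial}(2), applied to $\mN\cap\mO^{a+c}$, all the $P_j$ are then in $\mO$. Conversely, for $P_j\in\mO$, that element of $\mN_\pi$ is integral exactly when the coefficients of $\sigma^0,\ldots,\sigma^{i-1}$ in $A+Bf_\pi$ vanish. In this case its constant term consists of the coefficient of $\sigma^i$ in $A+Bf_\pi$ and of $B(0)$. All of these coefficients are $\LL$-linear functions of the first $i+1$ coefficients of the $P_j$. Hence $\mS_\pi$ is obtained by solving a linear system in $s(i+1)$ unknowns over $\LL$.

If $\dim_\LL\mB_\pi\le t$, then $\pi$ has no children, by Lemma~\ref{lem:children}(1). Otherwise, Proposition~\ref{prop:fewroots} lists the $x\in\LL$ for which $\phi_{\pi,x}$ has rank at most $t$, and we keep those in $\mH_i$.
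\end{proof}

\subsection{Codes of every ratio}

We can now put the two steps together.

\begin{theorem}\label{thm:main}
Fix a finite field $\F$ and integers $1\le a\le c$ and $\ell\ge2$, and put $\Lambda=(a+c)\Theta^{c\ell\Theta}$. Let $\mC=\mC(a,c,\ell;g,k)\subseteq\F^{cg\times ag}$ be as in Definition~\ref{def:code}. Then the following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item For every $\F$-subspace $T$ of $\LL^a\oplus\LL^c$, at most $\Lambda$ codewords $f\in\mC$ satisfy \eqref{eq:radius}. They can be found deterministically in time polynomial in $g$.
\item The code $\mC$ is efficiently $(r,\Lambda)$-list decodable for every
\[
r<\frac{ac}{a+c}\,(g-k+1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark~\ref{rem:graph}, it is enough to prove (1). For each $\delta\in\{0,\ldots,g-k\}$ we compute $\mM_\delta$, and we select elements of it whose constant terms form a basis of $\mM_\delta(0)$. By Lemma~\ref{lem:initial}, they form a basis of $\mN_\delta$ of the kind required in Proposition~\ref{prop:search}. The spaces $\mN_\delta$ form an increasing chain in $\DD^{a+c}$. They are thus determined by their dimensions, and they take at most $a+c$ distinct nonzero values.

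For each of these values $\mN$, of dimension $s$, let $t$ be the largest integer smaller than $as/(a+c)$. Since $1\le s\le a+c$ and $a\le c$, condition \eqref{eq:st} holds. We compute the search tree of $\mN$ and $t$, and we collect the codewords $f_\pi$, where $\pi$ runs over its nodes of length $k$. By Proposition~\ref{prop:search}, this takes polynomial time and gives at most $\Lambda$ codewords in total. By Proposition~\ref{prop:interpolation} and Lemma~\ref{lem:complete}, they include every codeword that satisfies \eqref{eq:radius}. We conclude by discarding the others.
\end{proof}

For rational ratios, the theorem translates into the following relation between rate and radius.

\begin{corollary}\label{cor:tradeoff}
Let $\F$ be a finite field and let $b=a/c$, where $1\le a\le c$ are integers. Let $0<R<1/(ac)$ and
\[
0<\rho<\frac{1-acR}{1+b}.
\]
There is a constant $\Lambda$ such that, for all large $g$, there is an explicit linear code in $\F^{m\times n}$, with $m=cg$ and $n=ag$, that has rate at least $R$ and is efficiently $(\rho n,\Lambda)$-list decodable.
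\end{corollary}

\begin{proof}
Choose $\kappa\in(acR,1)$ with $\rho<(1-\kappa)/(1+b)$, and then $\ell\ge2$ with $\kappa(1-1/\ell)>acR$. Put $k=\lceil\kappa g\rceil$. For large $g$ the code $\mC(a,c,\ell;g,k)$ is defined, and its rate is at least $R$ by \eqref{eq:dimension}. Since $g-k+1>(1-\kappa)g$, the bound of Theorem~\ref{thm:main}(2) exceeds $(1-\kappa)n/(1+b)$.
\end{proof}

The last theorem removes all divisibility assumptions and solves Problem~\ref{prob:XY}.

\begin{theorem}\label{thm:allratios}
Let $\F$ be a finite field, and let $0<b<1$ and $0<\varepsilon<1/2$ be real numbers. There is a constant $\Lambda$ such that, for all large $n$ and for $m=\lceil n/b\rceil$, there is an explicit linear code in $\F^{m\times n}$ of rate at least $b\varepsilon^3/16$ that is efficiently $(\rho n,\Lambda)$-list decodable, where
\[
\rho=\frac1{1+b}-\varepsilon.
\]
If $\varepsilon<\frac{1-b}{2(1+b)}$, then $\rho>1/2$, and so $\rho$ exceeds the bound \eqref{eq:unique}.
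\end{theorem}

\begin{proof}
Put $a=\lceil1/\varepsilon\rceil$ and $c=\lfloor a/b\rfloor$. Then $a\le c$, $a<2/\varepsilon$ and $0\le1/b-c/a<\varepsilon$. The derivative of $u/(1+u)$ is at most $1/4$ for $u\ge1$, and hence
\[
\frac{c}{a+c}\ge\frac1{1+b}-\frac\varepsilon4.
\]
Let $g=\lfloor n/a\rfloor$ and $k=\lceil\varepsilon g/2\rceil$. For large $n$ the code $\mC(a,c,2;g,k)$ is defined. Since $ag\le n$ and $cg\le m$, we can embed it into $\F^{m\times n}$ by adding zero rows and columns. By \eqref{eq:dimension}, the rate of the resulting code is at least $k\lfloor g/2\rfloor/(mn)$. This tends to $b\varepsilon/(4a^2)$, which is larger than $b\varepsilon^3/16$.

Given a received matrix, we delete the added rows and columns. This does not increase its distance from any codeword. The bound of Theorem~\ref{thm:main}(2), divided by $n$, tends to
\[
\Big(1-\frac\varepsilon2\Big)\frac{c}{a+c}\ge\frac1{1+b}-\frac{3\varepsilon}4>\rho.
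\]
For large $n$, the decoder of Theorem~\ref{thm:main} therefore returns a list of constant size that contains every codeword at distance at most $\rho n$ from the received matrix. We remove the other codewords from the list. The last claim is immediate.
\end{proof}

We close with two numerical illustrations and a comment on the limits of the method.

\begin{example}
Take the binary code of Example~\ref{ex:34} with $g=1000$, $k=50$ and $\ell=10$. It consists of $4000\times3000$ matrices and has dimension at least $45000$. By Delsarte's bound, every code with these parameters has minimum distance at most $2989$, and so it uniquely corrects at most $1494$ errors. Theorem~\ref{thm:main} applies to every $r<12\cdot951/7$, that is, to as many as $1630$ errors.
\end{example}

\begin{example}
The radius in Corollary~\ref{cor:tradeoff} can be taken larger than $(1-R)/2$ precisely when
\[
R<R_0=\frac{c-a}{2ac^2-a-c}.
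\]
The table gives $R_0$ and the limit of the radius at small rates for some ratios.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$b=a/c$ & $1/2$ & $2/3$ & $3/4$ & $9/10$\\ \hline
$1/(1+b)$ & $2/3$ & $3/5$ & $4/7$ & $10/19$\\ \hline
$R_0$ & $1/5$ & $1/31$ & $1/89$ & $1/1781$
\end{tabular}
\end{center}
\end{example}

\begin{remark}
For $a=c$, the radius of Theorem~\ref{thm:main} does not exceed the bound \eqref{eq:unique}. The question for square matrices, which is raised in \cite[Section~1.2]{GXYZ}, is thus not answered here. Nor do we know how to go beyond \eqref{eq:unique} when both the rate and the ratio are close to $1$. We have made no attempt to optimize the constant $\Lambda$.
\end{remark}

\end{document}
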